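\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\def\w{\wedge}
\def\ve{\varepsilon}
\def\tr{\operatorname{tr}}

\begin{document}

\title{On the classification of natural bi-Hamiltonian systems on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all real-analytic natural Poisson bivectors on $T^*\mathbb S^2$ for which the trace of the recursion operator has a positive definite kinetic part. No symmetry is assumed. The corresponding Hamiltonians form a single four-parameter family, which deforms the Chaplygin system. We also classify the geodesic bivectors with positive definite trace locally, near generic points of any surface. Generically they are parametrized by four periods of a differential on a plane quartic.
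\end{abstract}

\section{Introduction}

A second Poisson bivector $P'$, compatible with the canonical bivector $P$, produces commuting functions from the recursion operator $N=P'P^{-1}$. If $H=\frac12\tr N$ is the sum of a kinetic and a potential energy, one obtains a natural bi-Hamiltonian system. The obstructions of Brouzet and Fernandes \cite{br,fer} show that such systems are exceptional, and a generic integrable system is not bi-Hamiltonian in this sense \cite{bb}. It is therefore reasonable to ask for a complete list.

Tsiganov introduced natural Poisson bivectors for this purpose and for the separation of variables \cite{ts10d}. In \cite{ts10} he collected their examples on the sphere and began their classification. That classification uses a coordinate ansatz and rotational symmetry of the geodesic part, and it leaves nonlinear differential equations to be solved. An invariant treatment is posed there as a problem. On the plane, bivectors whose leading diagonal and off-diagonal coefficients are prescribed by an ansatz are studied in \cite{ts06}. The later papers \cite{tk,vt} apply natural bivectors to particular systems, and \cite{ts22} gives a bi-Hamiltonian geodesic flow without rotational symmetry.

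In this paper we remove both the ansatz and the symmetry assumption. We describe $T^*\mathbb S^2$ by the unit vector $x$ and the angular momentum $J$, with $\langle x,J\rangle=0$, and put $w=J\times x$. For $a,b>0$ let
\[
\ve=a-b,\qquad g_1=b+\ve x_1^2,\qquad g_2=a-\ve x_2^2,\qquad m=ax_1w_2-bx_2w_1 .
\]
The functions $g_1,g_2$ are positive on the sphere. We prove that every analytic natural bi-Hamiltonian system on $\mathbb S^2$ is, up to a diffeomorphism and an additive constant, given by $H=T+V$ with
\begin{equation}\label{ham}
\begin{aligned}
T&=a\bigl(w_2^2+x_1^2|J|^2\bigr)+b\bigl(w_1^2+x_2^2|J|^2\bigr),\\
V&=c_1(x_1^2-x_2^2)+c_2\,x_1x_2\,\frac{g_1+g_2}{\sqrt{g_1g_2}} .
\end{aligned}
\end{equation}
All values $a,b>0$, $c_1,c_2\in\mathbb R$ occur. The second integral is
\begin{equation}\label{int}
\Delta=(\mathcal A+\ve x_1x_2\mathcal B)^2+ab\,\mathcal B^2,\quad
\mathcal A=g_2J_1^2-g_1J_2^2+c_1x_3^2,\quad
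\mathcal B=2J_1J_2+\frac{c_2x_3^2}{\sqrt{g_1g_2}} .
\end{equation}
At $a=b=1$ this is the Chaplygin system \cite{chap}. We also list all the bivectors.

Section 2 contains the invariant definition and the basic equations. In Section 3 we construct the bivectors on the sphere and state the main theorem. Section 4 is devoted to the local classification, and in Section 5 we prove that the list is complete. All objects are real-analytic unless stated otherwise.

\section{Some facts on natural Poisson bivectors}

\subsection{Invariant definition}

Let $Q$ be a surface, $\theta=\sum p_idq_i$, $\omega=d\theta$ and $E=\sum p_i\partial_{p_i}$. We identify $P'$ with the 2-form $\omega'=\omega(N\cdot,\cdot)$. Compatibility with $P$ means $d\omega'=0$. In that case $P'$ is Poisson if and only if $\omega(N^2\cdot,\cdot)$ is closed, and then $N$ is torsionless \cite{mm,fp}.

\begin{defi}
A Poisson bivector compatible with $P$ is \emph{natural} if $\omega'=\omega'_T+\omega'_\Lambda$, where both terms are polynomial in momenta and are multiplied by $s^3$ and $s$, respectively, under $p\to sp$. It is \emph{geodesic} if $\omega'_\Lambda=0$.
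\end{defi}

Both terms are closed, so Cartan's formula gives
\[
\omega'_\Lambda=d\sum\Lambda_{ij}p_idq_j,\qquad
\omega'_T=\tfrac13\,d\theta',\qquad \theta'=i_E\omega'_T,
\]
where the potential matrix $\Lambda$ is a tensor field on $Q$. The definition includes the ansatz of \cite{ts10} with a homogeneous quadratic geodesic matrix, and it explains the factor $1/3$ found there. In coordinates,
\begin{equation}\label{form}
\omega'=R\,dp_1\w dp_2+\sum M_{ij}\,dp_i\w dq_j+S\,dq_1\w dq_2 ,
\end{equation}
where $R$ is linear in momenta and $M$ is the sum of the geodesic and potential matrices.

The operator $N$ has double eigenvalues $u_1,u_2$. Put
\[
H=u_1+u_2=\tr M,\qquad K=u_1u_2=\det M-RS,\qquad \Delta=H^2-4K .
\]
Then $\omega'\w\omega=\frac12H\omega^2$, $\omega'\w\omega'=K\omega^2$ and $N^2=HN-K$. Hence a closed form $\omega'$ defines a Poisson bivector if and only if
\begin{equation}\label{e1}
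dH\w\omega'=dK\w\omega .
\end{equation}
Any 1-form $\alpha$ satisfies $\alpha\w\omega'=(H\alpha-N^*\alpha)\w\omega$. So (\ref{e1}) reads $N^*dH=HdH-dK$. Applying $N^*$ gives $N^*dK=KdH$, that is,
\begin{equation}\label{e2}
dK\w\omega'=(HdK-KdH)\w\omega .
\end{equation}
In terms of $\tilde\omega=\omega'-\frac12H\omega$ these two equations are
\begin{equation}\label{e3}
dH\w\tilde\omega=-\tfrac14\,d\Delta\w\omega,\qquad d\Delta\w\tilde\omega=-\Delta\,dH\w\omega .
\end{equation}
Equation (\ref{e1}) implies $\{H,K\}=0$. Its terms of highest weight show that $\omega'_T$ is itself Poisson. We write $H=T+V$, where $V=\tr\Lambda$, and \emph{we always assume that the quadratic form $T$ is positive definite}.

\subsection{Equations on a fibre}

Fix $\xi\in T_qQ$. A dot denotes the derivative along $\xi$ at fixed momenta. Introduce the vector fields on the fibre
\[
X=\sum_j\xi_j(M_{2j}\partial_{p_1}-M_{1j}\partial_{p_2}),\quad
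Y=Y_\xi=\xi_2\partial_{p_1}-\xi_1\partial_{p_2},\quad
\tilde X=X-\tfrac12HY .
\]
Evaluating (\ref{e1}), (\ref{e2}) and $d\omega'=0$ on $\partial_{p_1},\partial_{p_2},\xi$ gives
\begin{equation}\label{f}
R\dot H+XH=YK,\qquad R\dot K+XK=H\,YK-K\,YH,\qquad \dot R+\operatorname{div}X=0 .
\end{equation}
In the same way (\ref{e3}) gives
\begin{equation}\label{fd}
R\dot H+\tilde XH=-\tfrac14Y\Delta,\qquad R\dot\Delta+\tilde X\Delta=-\Delta\,YH .
\end{equation}
These equations also hold when the momenta refer to an arbitrary frame, the $dq_j$ in (\ref{form}) being replaced by the dual coframe. A change of the first derivatives of the frame at $q$ replaces $X$ by $X-RL$ and adds $L$ to the dot. Here $L$ is an arbitrary linear vector field on the fibre.

\subsection{Geodesic bivectors}

Let $\omega'$ be geodesic, so that $H=T$ and $Eu_i=2u_i$. Where $u_1\ne u_2$, the phase space is locally a product $\mathcal M_1\times\mathcal M_2$ with
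\[
\omega=\omega_1+\omega_2,\qquad \omega'=u_1\omega_1+u_2\omega_2 .
\]
Here $\omega_i$ is an area form and $u_i$ is a function on $\mathcal M_i$ \cite{fp}. We complexify if the $u_i$ are not real. The field $E$ preserves this splitting, so $E=E_1+E_2$ with $E_i$ a field on $\mathcal M_i$.

The form $\sigma_i=i_E\omega_i$ satisfies $d\sigma_i=\omega_i$. Let $u_i\neq0$ and $v_i=\sqrt{u_i}$. Contracting $dv_i\w\omega_i=0$ with $E$ shows that $\sigma_i/v_i$ is closed, and we denote this form by $dy_i$. Thus
\begin{equation}\label{dn}
\theta=v_1dy_1+v_2dy_2,\qquad \theta'=v_1^3dy_1+v_2^3dy_2 ,
\end{equation}
and $(v_i,y_i)$ are variables of separation. On a fibre we have
\begin{equation}\label{sig}
\sigma_1=-\sigma_2=\frac{R\,\eta}{u_1-u_2},\qquad \eta=p_1dp_2-p_2dp_1 .
\end{equation}

\begin{prop}
If $\omega'$ is a geodesic bivector, then so is its \emph{dual}
\[
\omega'^*=\tfrac12\,d(T\theta)-\omega' .
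\]
It has $T^*=T$, $4K^*=\Delta$, $\Delta^*=4K$ and $R^*=-R$.
\end{prop}

\begin{proof}
The form $\omega'^*=\frac12dT\w\theta-\tilde\omega$ is closed. We use (\ref{e3}) together with
\[
df\w\theta\w\omega=\tfrac12(Ef)\omega^2,\qquad \tilde\omega\w\omega=0,\qquad \tilde\omega^2=-\tfrac14\Delta\omega^2 .
\]
They give $\omega'^*\w\omega=\frac12T\omega^2$ and $(\omega'^*)^2=\tilde\omega^2+\frac14d\Delta\w\theta\w\omega=\frac14\Delta\omega^2$. Finally, $dT\w\omega'^*=-dT\w\tilde\omega=\frac14d\Delta\w\omega$, which is (\ref{e1}).
\end{proof}

\section{Natural Poisson bivectors on the sphere}

\subsection{Case 1 - deformation of the Chaplygin system}

On either open hemisphere take the coordinates $q_i=\int_0^{x_i}dx_i/\sqrt{g_i}$, $i=1,2$, with conjugate momenta $p_i$. Put $t_i=x_i/\sqrt{g_i}$ and $\nu=x_3^2$, and let a prime on $t_i,g_i$ denote $d/dq_i$. Then
\[
\begin{gathered}
t_1'=1-\ve t_1^2=b/g_1,\qquad t_2'=1+\ve t_2^2=a/g_2,\qquad g_2-g_1=\ve\nu,\\
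g_1'=2\ve g_1t_1,\qquad g_2'=-2\ve g_2t_2,\qquad \partial\nu/\partial q_i=-2g_it_i .
\end{gathered}
\]
Set
\[
A=p_1^2-p_2^2-c_1,\quad B=2p_1p_2-c_2,\quad U=A+\ve t_1t_2B,\quad \rho=t_2p_1-t_1p_2 .
\]
The Hamiltonian (\ref{ham}) becomes
\[
H=p_1^2+p_2^2-(x_1^2-x_2^2)A-t_1t_2(g_1+g_2)B .
\]
Let $\Omega(a,b;c_1,c_2)$ be the form (\ref{form}) with
\begin{equation}\label{Om}
R=\nu\rho,\qquad
M=\frac H2\,\mathrm I+\frac\nu2\begin{pmatrix}U&t_2'B\\ t_1'B&-U\end{pmatrix},\qquad S=0 .
\end{equation}
We write $\Omega(a,b)$ for $\Omega(a,b;0,0)$.

\begin{prop}\label{exist}
The form $\Omega(a,b;c_1,c_2)$ extends to an analytic natural Poisson bivector on $T^*\mathbb S^2$ with integrals (\ref{ham}) and (\ref{int}). For $\Omega(a,b)$ we have $K=m^2|J|^2$.
\end{prop}

\begin{proof}
Everything is invariant under the exchange of the indices $1,2$ combined with $a\leftrightarrow b$ and $c_1\to-c_1$. So we need only check half of the components.

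We have $M_{11}=\frac12(p_1^2+p_2^2)+(\frac12-x_1^2)A-g_1t_1t_2B$. Hence
\[
\partial_{q_2}M_{11}=-g_1t_1t_2'B=\partial_{q_1}M_{12},\qquad
\partial_{p_2}M_{11}=-2g_1t_1\rho=\partial_{q_1}R+\partial_{p_1}M_{21},
\]
and the form is closed.

Next, $\Delta=\nu^2(U^2+t_1't_2'B^2)$. This is (\ref{int}), because $J_1=-x_3p_2/\sqrt{g_2}$ and $J_2=x_3p_1/\sqrt{g_1}$. The first equation in (\ref{e3}) reduces to
\begin{align}
2\rho H_{q_1}+t_1'BH_{p_1}-UH_{p_2}&=\nu\,(UU_{p_2}+2t_1't_2'Bp_1),\label{c1}\\
UH_{q_1}+t_1'BH_{q_2}&=\Delta_{q_1}/(2\nu).\label{c2}
\end{align}
Differentiation gives
\[
\begin{aligned}
H_{q_1}&=-2g_1t_1U-(g_1+g_2)t_1't_2B, & H_{p_1}-2\nu t_2'p_1&=2(g_1+g_2)t_2\rho,\\
H_{q_2}&=2g_2t_2U-(g_1+g_2)t_1t_2'B, & H_{p_2}+\nu U_{p_2}&=-4g_1t_1\rho .
\end{aligned}
\]
Equation (\ref{c1}) follows at once, and both sides of (\ref{c2}) equal
\[
-2g_1t_1U^2+(g_2-g_1)t_1't_2UB-(g_1+g_2)t_1t_1't_2'B^2 .
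\]

It remains to cross the equator. The matrix $\Lambda$ is $\frac12V\,\mathrm I$ plus a combination of the tensors $\nu\,\partial_{x_i}\otimes dx_j$, $i,j=1,2$, with coefficients analytic on the sphere. The fields $x_3\partial_{x_i}$ generate rotations, so $\Lambda$ is analytic.

For the geodesic part put $c_1=c_2=0$ and $\kappa=g_2t_2p_1-g_1t_1p_2$. Then
\[
m=-\sqrt{g_1g_2}\,\rho,\qquad J_3=-\kappa/\sqrt{g_1g_2},\qquad T=\nu|p|^2+2\rho\kappa .
\]
Contracting (\ref{Om}) with $E$ gives
\[
\begin{aligned}
\theta'&=\tfrac12(T+\nu|p|^2)\,\theta+\nu\rho\,\bigl[\eta+\ve p_1p_2(t_1dq_1+t_2dq_2)\bigr]\\
&=(T-mJ_3)\,\theta-m\,(J_1dJ_2-J_2dJ_1),
\end{aligned}
\]
which is globally defined. Finally, $U^2+t_1't_2'B^2=|p|^4+2\ve B\rho\,(t_1p_1+t_2p_2)$. Therefore
\[
K=\rho^2\bigl(\nu(g_2p_1^2+g_1p_2^2)+\kappa^2\bigr)=m^2|J|^2 .\qedhere
\]
\end{proof}

\begin{rem}
Over $\mathbb C$, the pair $T$, $m^2|J|^2$ is the one found in \cite{ts22}, where a second Poisson bivector is also given. A hyperboloid version is in \cite{ts22b}. The kinetic energy on the sphere in \cite{ts22} is not positive definite. Our real form consists of two hyperboloids glued along their boundary circle.

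We have not found the potentials (\ref{ham}) with $a\ne b$ in the literature. We have not decided whether they are locally equivalent to members of Yehia's many-parameter families \cite{yeh}.
\end{rem}

\subsection{Cases 2 and 3 - dual and symmetric bivectors}

Case 2 is the dual $\Omega^*(a,b)$ of $\Omega(a,b)$. It has $\Delta=4m^2|J|^2$.

For Case 3 let $a=b$. Then $T=a(J_3^2+|J|^2)$ and $K=a^2J_3^2|J|^2$, so $dJ_3\w d|J|^2$ is proportional to $dT\w dK$. By (\ref{e1}), the latter form has zero product with $\omega$ and with $\omega'$. Adding a multiple of it therefore changes neither $T$, nor $K$, nor equation (\ref{e1}). We obtain the geodesic bivectors
\[
\Omega_\beta(a)=\Omega(a,a)+\beta\,dJ_3\w d|J|^2,\qquad \beta\in\mathbb R,
\]
and their duals $\Omega^*_\beta(a)$.

At $\alpha=1$ the geodesic matrices of Sections 4.5, 4.6 and 4.7 of \cite{ts10} are those of $\Omega(1,1)$, $\Omega^*(2,2)$ and $\Omega^*_\beta(2)$, respectively, up to a normalization of $\beta$.

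\begin{theorem}\label{main}
Let $\omega'$ be an analytic natural Poisson bivector on $T^*\mathbb S^2$ with $T$ positive definite. Up to a diffeomorphism of $\mathbb S^2$ and the addition of a constant multiple of $\omega$, it is one of
\[
\Omega(a,b;c_1,c_2),\qquad \Omega^*(a,b),\qquad \Omega_\beta(a),\qquad \Omega^*_\beta(a),
\]
where $a,b>0$, $c_1,c_2\in\mathbb R$ and $\beta\ne0$. In particular, $\frac12\tr N$ is given by (\ref{ham}).
\end{theorem}

\section{Local classification of geodesic bivectors}

The \emph{symbol} of a geodesic bivector at $q$ is the triple $(T,K,R\,dp_1\w dp_2)$ on $T_q^*Q$, considered up to linear transformations. Let $W=\partial(T,K)/\partial(p_1,p_2)$. A symbol with $R\ne0$ is of
\begin{itemize}
\item \emph{type I} if $R$ does not divide $W$;
\item \emph{type II} if $\Delta=R^2G$ and $R$ does not divide $G$.
\end{itemize}

\begin{prop}\label{symb}
Every symbol of type II with $T$, $G$ and $K$ positive definite is the symbol of some $\Omega^*(a,b)$ at a point with $x_3\neq0$.
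\end{prop}

\begin{proof}
Choose linear coordinates in which $G=4|p|^2$. Consider $F=T(p)+2\tau R(p)$ on the Minkowski space with metric $C=\tau^2-|p|^2$. On the null cone $F$ takes the values $T\pm\sqrt\Delta>0$. By Finsler's lemma \cite{fin}, some form $F+\lambda C$ is positive definite. So in suitable Lorentz coordinates $(D_0,D_1,D_2)$ the form $F$ equals $F_0=aD_1^2+bD_2^2$ modulo $C$, with $a,b>0$.

Let $D$ be the unit vector of the $\tau$-axis. Since $F(D)=0$, we have $F=F_0-F_0(D)C$. On vectors $L\perp D$, with $|L|^2=-C(L)$, the symbol is therefore
\[
T=F_0(L)+|L|^2F_0(D),\qquad R=F_0(L,D),\qquad \Delta=4|L|^2R^2 .
\]
Write $D=(1,x_1,x_2)/x_3$ and $L=(J_3,w_2,-w_1)$. Then $|L|^2=\nu|J|^2$ and $R=m/x_3$, and $T$ is given by (\ref{ham}).

Relative to the area form of $|L|^2$, the fibre 2-form $-\nu\rho\,dp_1\w dp_2$ of $\Omega^*(a,b)$ has the coefficient $\pm m/x_3$. The sign is changed by $p\to-p$.
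\end{proof}

\begin{theorem}\label{local}
Let $\omega'$ be a geodesic bivector on a surface $Q$. Near every point of an open dense subset of $Q$, up to duality, one of the following holds:
\begin{enumerate}
\item[(a)] $\omega'=p_1^2\,dp_1\w dq_1+p_2^2\,dp_2\w dq_2$ in suitable coordinates;
\item[(b)] $\omega'=\frac12\,dT\w dZ$, where $Z$ is linear in momenta and $\{Z,T\}=2T$;
\item[(c)] all symbols are of type I, or all symbols are of type II.
\end{enumerate}
In case (c) the symbol at one point determines the germ of $\omega'$ up to a diffeomorphism, and every symbol of type I or II occurs. Generic bivectors of type I have no infinitesimal symmetries. Apart from the choice of a base point, they depend on four parameters, the periods of
\begin{equation}\label{curve}
\phi=\frac{R\,\eta}{v\,(2v^2-T)}\qquad\text{on the plane quartic}\qquad v^4-Tv^2+K=0 .
\end{equation}
\end{theorem}

\begin{proof}
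\emph{Degenerate cases.} Let $K\equiv0$. Then $u_1=T$, and on a fibre $dy_1=R\eta/T^{3/2}$. This equals $d(Z/\sqrt T)$ for a unique linear form $Z$. The difference $dy_1-d(Z/\sqrt T)$ is closed and vanishes on the fibres, so it comes from $Q$. It is odd under $p\to-p$, so it is zero. Hence $\omega'=\frac12dT\w dZ$, and the condition $\omega'\w\omega=\frac12T\omega^2$ becomes $\{Z,T\}=2T$. This is (b). The case $\Delta\equiv0$ is dual to it.

Let $K\Delta\not\equiv0$ and $R\equiv0$. By (\ref{sig}) the $y_i$ are functions on $Q$, and by (\ref{dn}) the $v_i$ are their conjugate momenta. They are real because $T=v_1^2+v_2^2$ is positive definite. This is (a).

\smallskip
\emph{The two types.} At a point where $R\ne0$, choose a frame with
\begin{equation}\label{slice}
T=p_1^2+p_2^2,\qquad R=rp_2,\quad r>0 .
\end{equation}
Write $K=k_0p_1^4+k_1p_1^3p_2+\cdots$. The symbol is of type I exactly when $k_1\ne0$. If $k_1=0$, then $d_pK=2k_0p_1^2\,d_pT$ on the line $p_2=0$, and the first two equations (\ref{f}) give $4k_0^2=k_0$. Thus
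\begin{equation}\label{dich}
\text{if $R\neq0$ divides $W$, then $R^2$ divides $K$ or $\Delta$.}
\end{equation}

If type I does not occur, we may therefore assume, up to duality, that $\Delta=R^jG$ on an open set, with $j\ge2$ and $R\nmid G$. The first equation (\ref{fd}) gives $\tilde XT\equiv0$ modulo $R$, and the second gives $\tilde XR\equiv0$ modulo $R$. So $R$ divides $\tilde X$, and we can choose the frame so that $\tilde X=0$ at the given point. Then $\dot R=-\frac12YT$, and the second equation (\ref{fd}) becomes $(j-2)G\,YT=2R\dot G$. Hence $j=2$, and in this frame
\begin{equation}\label{II}
\tilde X=0,\qquad \dot G=0,\qquad \dot R=-\tfrac12YT,\qquad \dot T=-\tfrac12G\,YR-\tfrac14R\,YG .
\end{equation}
This proves that (a), (b) and (c) exhaust all possibilities.

\smallskip
\emph{Reduction to identities.} The symbols of either type, normalized by (\ref{slice}), form an open set $\mathcal S$ in $\mathbb R^6$ or $\mathbb R^4$. In both cases the symbol determines $X$ modulo $R$. For type II this is (\ref{II}). For type I it follows from the first two equations (\ref{f}) on the line $R=0$, where $W\neq0$.

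The remaining linear field $L$ is fixed by the normalization (\ref{slice}), whose stabilizer is finite. Let $e_1,e_2$ be the normalized frame and let $s:Q\to\mathcal S$ be the symbol map. We conclude that $M$ is a function of $s$ and that $ds(e_j)=\mathcal V_j(s)$. Here $M$ and the vector fields $\mathcal V_j$ are rational and regular on $\mathcal S$, and they do not depend on the bivector.

Write $[e_1,e_2]=\gamma_1e_1+\gamma_2e_2$. The equation $\{T,K\}=0$ expresses $(\gamma_1p_1+\gamma_2p_2)W$ as a regular function of $s$. Since $W\ne0$, the $\gamma_i$ are also functions of $s$. Finally, $\theta'=R\eta+\sum p_iM_{ij}e^j$ is determined by $s$ and the frame.

Suppose that the symbols which occur, over $\mathbb R$ or $\mathbb C$, are Zariski dense in $\mathcal S$. Then the division by $W$ is possible everywhere, the $\gamma_i$ are regular, and
\[
[\mathcal V_1,\mathcal V_2]=\gamma_1\mathcal V_1+\gamma_2\mathcal V_2\quad\text{on }\mathcal S .
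\]
Under this condition Cartan's third theorem \cite[Theorem 2]{bry} applies. It gives a germ $(Q,e_1,e_2,s)$ with the above structure equations and any prescribed value of $s$ at the base point, unique up to a diffeomorphism.

The form $\frac13d\theta'$ must have the symbol $s$ and satisfy (\ref{e1}). These requirements are identities between rational functions on $\mathcal S$, so they too follow from density. For type II, density follows from Proposition \ref{symb}.

\smallskip
\emph{Density for type I.} We work over $\mathbb C$. Consider the ten-dimensional set of triples $(T,K,R)$ of type I for which $K\Delta$ has eight distinct roots. The curve (\ref{curve}) is then smooth of genus three, and $\phi$ is holomorphic and odd under $\jmath:v\to-v$. The quotient by $\jmath$ has genus one, so the odd cycles have rank four.

Near a generic triple, let $\mathcal L$ be a level manifold of the four odd periods. Then $\dim\mathcal L\ge6$. On the family of curves over $\mathcal L$ put
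\[
y(z)=\frac12\int_{\jmath z}^{z}\phi .
\]
Its branches differ by constants, so $dy$ is a single-valued holomorphic form, odd under $\jmath$.

Define $\theta$ and $\theta'$ on $\mathcal L\times(\mathbb C^2\setminus0)$ by (\ref{dn}). They are one half of the traces of $v\,dy$ and $v^3dy$ under the four-sheeted map $(v,p)\mapsto p$. The trace of a holomorphic form under a finite map of manifolds is holomorphic \cite{gr}. By Hartogs' theorem and homogeneity, $\theta$ and $\theta'$ are polynomial in $p$. Since $i_E\theta=0$, we have $\theta=p_1e^1+p_2e^2$ with 1-forms $e^j$ on $\mathcal L$. On a fibre, $\theta'=R\eta$.

The forms $\omega=\sum dv_i\w dy_i$ and $\omega'=\sum v_i^2\,dv_i\w dy_i$ satisfy (\ref{e1}) and (\ref{e2}). Hence (\ref{f}) holds for every $\xi\in T\mathcal L$, with $\xi_j=e^j(\xi)$. If $\xi_1=\xi_2=0$, then $Y=0$, so $R$ divides $X$ and $\xi$ is tangent to the four-dimensional orbit of $GL_2$. It follows that $\dim\mathcal L=6$ and that $e^1,e^2$ form a coframe on any surface $Q\subset\mathcal L$ transversal to the orbit.

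Then $\theta$ identifies $Q\times\mathbb C^2$ with $T^*Q$, and $\omega'$ is a geodesic bivector with the given symbol. This proves density. The symbol map of this $Q$ is an immersion, and its image is a level surface of the four independent periods. The last assertions of the theorem follow.
\end{proof}

\begin{rem}
Period-preserving deformations of curves are familiar from finite-gap theory \cite{gs}. Here the isoperiodic leaf is the configuration space itself.
\end{rem}

\section{Completeness of the list on the sphere}

\subsection{Geodesic part}

\begin{prop}\label{geo}
Every geodesic bivector on $T^*\mathbb S^2$ is equivalent to $\Omega(a,b)$, $\Omega^*(a,b)$, $\Omega_\beta(a)$ or $\Omega_\beta^*(a)$.
\end{prop}

\begin{proof}
Let $\Sigma=\{T=1\}\cong\mathbb{RP}^3$. Let $\Gamma_0$ and $\Gamma_1$ be the zero sets of $K$ and $\Delta=1-4K$ in $\Sigma$. Duality exchanges them.

\smallskip
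\emph{Step 1. The range of $K$.} Outside $\Gamma_0\cup\Gamma_1$ the $v_i$ are independent by (\ref{dn}). So the only possible critical values of $K|_\Sigma$ are $0$ and $\frac14$. If $K\equiv0$, then $dy_1$ is defined on all of $\Sigma$, and $dy_1\w d\theta$ is an exact volume form. This is impossible. By duality $K\not\equiv\frac14$. Hence $K(\Sigma)=[0,\frac14]$, and we order the eigenvalues so that $u_1\ge u_2\ge0$.

\smallskip
\emph{Step 2. The regular part.} On $\Sigma\setminus(\Gamma_0\cup\Gamma_1)$ put $v_1=\cos\chi$ and $v_2=\sin\chi$, with $0<\chi<\pi/4$. The map $\chi$ is a proper submersion, and the closed forms $dy_1,dy_2$ are a coframe on its fibres. So this set is a finite union of blocks $\mathbb T^2\times(0,\pi/4)$.

The integral of $dy_1\w dy_2$ over the tori of a block is constant, and $\theta\w d\theta=\pm d\chi\w dy_1\w dy_2$. Consequently
\begin{equation}\label{vol}
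\operatorname{vol}\{u_2<s\}=O(\sqrt s),\qquad s\to0 .
\end{equation}

Moreover, \emph{every fibre of $\Sigma\to\mathbb S^2$ meets $\Gamma_0\cup\Gamma_1$}. Otherwise the involution $p\to-p$ would preserve a block, and hence each torus in it. It changes the signs of $dy_1$ and $dy_2$, so its Lefschetz number on such a torus would be $4$. But it has no fixed points in $\Sigma$.

\smallskip
\emph{Step 3. The zeros of $u_2$.} Near a point of $\Gamma_0$, regard $u_2$ as a function of $z\in\mathcal M_2$, with the point at $z=0$. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] $u_2=z_1^2$ in suitable coordinates;
\item[(ii)] $u_2=\Phi(z)+O(|z|^5)$, where $\Phi$ is a positive definite quartic form.
\end{enumerate}

Suppose that the Hessian of $u_2$ vanishes. Since $u_2\ge0$, we have $u_2=\Phi+O(|z|^5)$ with a quartic form $\Phi\ge0$. Rescale $z$ by $s^{1/4}$ and apply Fatou's lemma to (\ref{vol}). We find that $\{\Phi<1\}$ has finite area. This area is $\frac12\int\Phi^{-1/2}$ over the unit circle, so $\Phi$ is definite.

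If the Hessian does not vanish, then $u_2=z_1^2$ or $u_2=z_1^2+z_2^{2n}$ in suitable coordinates. In the latter case the zero is isolated, so it is fixed by $E_2$. The flow of $E_2$ multiplies $u_2$ by $e^{2t}$ and area by $e^t$. Hence the area of $\{u_2<s\}$ is proportional to $s^{1/2}$. But it is of order $s^{1/2+1/2n}$. This contradiction proves the claim.

\smallskip
\emph{Step 4. A point of kind (ii) exists, up to duality.} Suppose that all points of $\Gamma_0$ are of kind (i), both for $\omega'$ and for its dual. Then near every point of $\Sigma$ the equation $\cos4\chi=1-8K$ has an analytic solution $\chi$ without critical points. It is unique up to $\chi\to\pm\chi+k\pi/2$. Analytic continuation gives a function without critical points on the universal cover $\mathbb S^3$, which is impossible.

Passing to the dual if necessary, fix a point of $\Gamma_0$ of kind (ii), lying over $q_0\in\mathbb S^2$. Near this point $\Gamma_0$ is a trajectory of the geodesic flow, so it is transversal to the fibres. On the fibre over $q_0$ the quartic $K$ is therefore not identically zero. It has a fourfold root, so $K=\ell_0^4$ with $\ell_0$ linear.

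It follows that $K$ is positive definite on all nearby fibres, except those over the projection of the trajectory. By Step 2 and continuity, all fibres near $q_0$ meet $\Gamma_1$. Over $q_0$ we have $\Delta=(T-2\ell_0^2)(T+2\ell_0^2)$, so $\Delta$ has exactly one real root, and this root is double. Since $\Delta\ge0$ has a real root on every nearby fibre, near $q_0$ we have
\[
\Delta=\ell^2G,\qquad \ell\ne0\ \text{ linear},\qquad G\ \text{ positive definite}.
\]

\smallskip
\emph{Step 5. Identification.} Near $\ell=0$ use the analytic branches $u_{1,2}=\frac12(T\pm\ell\sqrt G)$. The closed form
\[
dy_1=\frac{\theta'-u_2\theta}{v_1\ell\sqrt G}
\]
has at most a simple pole along $\ell=0$, so its residue is locally constant. By (\ref{sig}), the residue vanishes exactly when $\ell$ divides $R$. Thus $\ell$ divides $R$ either at all points near $q_0$ or at none.

Suppose that $\ell$ divides $R$. We have $R\not\equiv0$, because in case (a) of Theorem \ref{local} the quartic $K$ has real roots. So near a generic point close to $q_0$ the symbols are of type II, with $G$ and $K$ positive definite. By Proposition \ref{symb} and Theorem \ref{local}, $\omega'$ is locally equivalent there to $\Omega^*(a,b)$.

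Suppose now that $\ell$ does not divide $R$. In particular, $R\ne0$ at $q_0$. Let $\mathsf A$ be the linear part of $E_2$ at its zero $z=0$. Then $\tr\mathsf A=1$ and $\mathsf A\Phi=2\Phi$. If $\mathsf A$ were scalar, we would have
\[
\sigma_2=\mathrm{const}\,(z_1dz_2-z_2dz_1)+O(|z|^2)\,dz .
\]
This form vanishes to second order along every curve through $z=0$. By (\ref{sig}), the linear form $R$ would then have a double root over $q_0$, which is impossible.

Hence $\mathsf A-\frac12$ is a nonzero linear field preserving the ovals $\Phi=\mathrm{const}$, so it generates rotations. The eigenvalues of $\mathsf A$ have real part $\frac12$, so they are nonresonant and lie in the Poincar\'e domain. By Poincar\'e's theorem \cite{arn}, $E_2$ is analytically linearizable. The equation $E_2u_2=2u_2$ then gives $u_2=|z|^4$ in suitable coordinates.

Thus $K$ is locally the square of an analytic function. By Weierstrass preparation, its four roots on nearby fibres coincide in pairs. So $K=k^2$, where $k$ is a quadratic form, positive definite at a generic point near $q_0$. At such a point $T+2k$ is definite and $T-2k$ has rank one. In suitable linear coordinates, with $0<\alpha<\pi/2$,
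\[
T=p_1^2+(1+\sin^2\alpha)p_2^2,\quad \Delta=4\sin^2\alpha\;p_2^2(p_1^2+p_2^2),\quad R=r_1p_1+r_2p_2 ,
\]
and $r_1\ne0$. By (\ref{dich}) the symbol is of type I. Since $W$ is proportional to $p_1p_2k$, we also have $r_2\ne0$.

Now consider $\Omega^*_\beta(a)$ at $x_3=\pm\cos\alpha$. Take the momenta along the meridian and the parallel in a round orthonormal frame, multiplied by $\sqrt a$. Then $T$ and $\Delta$ are as above, and, up to the signs of the two terms,
\[
R=\sin\alpha\,\bigl(2\beta a^{-3/2}p_1+a^{-1/2}x_3\,p_2\bigr).
\]
A choice of $a$, $\beta$ and the sign of $x_3$ gives any $r_1,r_2\neq0$. By Theorem \ref{local}, $\omega'$ is locally equivalent to $\Omega^*_\beta(a)$.

In both cases the local equivalence is an isometry between open subsets of two complete, simply connected, analytic Riemannian surfaces. It extends to a global isometry \cite[Ch.~VI, \S6]{kn}. By analyticity this isometry identifies the two bivectors.
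\end{proof}

\subsection{Potential matrices}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{geo} we may assume that $\omega'_T$ is one of the four models. Let $K_n$ and $\Delta_n$ be the parts of degree $n$ in momenta. From now on $X$ and $\tilde X$ refer to $\omega'_T$. The terms of (\ref{f}) that are linear in $\Lambda$ give
\begin{equation}\label{L}
\begin{aligned}
R\dot V+Y_{\Lambda\xi}T&=YK_2,\\
R\dot K_2+XK_2+Y_{\Lambda\xi}K_4&=T\,YK_2+V\,YK_4-K_2\,YT .
\end{aligned}
\end{equation}
With $\Lambda_0=\Lambda-\frac12V\,\mathrm I$, the corresponding terms of (\ref{fd}) give
\begin{equation}\label{Ld}
\begin{aligned}
R\dot V+Y_{\Lambda_0\xi}T&=-\tfrac14Y\Delta_2,\\
R\dot\Delta_2+\tilde X\Delta_2+Y_{\Lambda_0\xi}\Delta_4&=-\Delta_2\,YT .
\end{aligned}
\end{equation}
For $\Omega$ and $\Omega_\beta$ we use (\ref{L}), as a linear system for the pair $(\Lambda,K_2)$. For their duals we use (\ref{Ld}), as a linear system for the pair $(\Lambda,\Delta_2)$. We bound the dimension of the space of solutions near the north pole $q=0$.

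\smallskip
\emph{Lowest order terms.} Put $\ell=q\w p=q_1p_2-q_2p_1$ and $\partial_\vartheta=p_1\partial_{p_2}-p_2\partial_{p_1}$. By (\ref{Om}), the leading part of $\Omega$ or $\Omega_\beta$ at $q=0$ is
\[
\tfrac12\,d|p|^2\w d(q\cdot p+\gamma\ell),
\]
where $\gamma=0$ for $\Omega$ and $\gamma=-2\beta/a$ for $\Omega_\beta$. To leading order,
\[
T=|p|^2,\qquad R=-(\ell-\gamma\,q\cdot p),\qquad X=-(\xi\cdot p+\gamma\,\xi\w p)\,\partial_\vartheta ,
\]
and $K_4=O(|q|^2)$. For the duals, $R$ changes sign, $\tilde X=\gamma(\xi\w p)\partial_\vartheta$ to leading order, and $\Delta_4=O(|q|^2)$.

Take a nonzero solution. For the duals, first subtract a multiple of $\Lambda=\mathrm I$ so that $V(0)=0$, and suppose that the result is still nonzero. Let $j$ be the lowest order in $q$ that occurs in the solution, and let $k$ be the term of order $j$ in $K_2$, respectively $\Delta_2$.

Suppose that $k=0$, and put $q^\perp=(-q_2,q_1)$. At order $j$, the first equation of (\ref{L}) or (\ref{Ld}) gives
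\[
2\Lambda=-(q+\gamma q^\perp)\otimes dV,\qquad\text{respectively}\qquad 2\Lambda_0=(q+\gamma q^\perp)\otimes dV .
\]
Taking the trace, we get $(j+2+\gamma\partial_\varphi)V=0$, respectively $(j+\gamma\partial_\varphi)V=0$, where $\partial_\varphi=q^\perp\cdot\partial_q$. The operator $\partial_\varphi$ has imaginary spectrum, and $V(0)=0$ for the duals. So the terms of order $j$ in $V$ and $\Lambda$ vanish, contrary to the choice of $j$. Hence $k\ne0$.

At order $j$, the second equation of (\ref{L}) or (\ref{Ld}) reads
\[
(\ell-\gamma\,q\cdot p)\,\dot k+(\xi\w p)(\gamma\partial_\vartheta-\delta)\,k=0 ,
\]
where $\delta=0$ for (\ref{L}) and $\delta=2$ for (\ref{Ld}). Putting $\xi=p$ shows that $k$ is invariant under $q\to q+sp$. Therefore $k=\ell^jh(p)$, with $h$ a form of degree $2-j$. Since $\partial_\vartheta\ell=q\cdot p$, the equation becomes
\[
(j-\delta+\gamma\partial_\vartheta)\,h=0 .
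\]
Thus $j=\delta$ and $\gamma\,\partial_\vartheta h=0$.

\smallskip
\emph{The bivectors $\Omega$ and $\Omega_\beta$.} Here $j=0$, so a solution is determined by the quadratic form $K_2$ at the pole. For $\Omega(a,b)$ the space of solutions has dimension at most three. It is therefore exhausted by the potential matrices of $\Omega(a,b;c_1,c_2)+c_0\,\omega$. For $\Omega_\beta(a)$ with $\beta\ne0$, the form $h$ is a multiple of $|p|^2$, so $\Lambda=c_0\mathrm I$.

\smallskip
\emph{The duals.} Here $j=2$ and $h$ is constant. So the space of solutions has dimension at most two, and it contains $\Lambda=\mathrm I$. It suffices to find a solution on the open hemisphere with unbounded $V$. By analyticity, every global solution is then a constant multiple of $\mathrm I$.

For $\Omega^*(a,b)$ take
\[
V=g_2/\nu,\qquad \Lambda_0=0,\qquad \Delta_2=4m^2/\nu=4g_1g_2\rho^2/\nu .
\]
We have $R=-\nu\rho$ and $\dot V=2g_1g_2\nu^{-2}\,Y\rho$. This gives the first equation (\ref{Ld}).

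For the second equation, note that $R^2\det G$ does not depend on the frame. In the frame of Proposition \ref{symb} it equals $16m^2/\nu=4\Delta_2$. In the frame of (\ref{II}) it clearly satisfies the second equation (\ref{Ld}).

For $\Omega^*_\beta(a)$ start from this solution with $a=b$, and put $I=|J|^2+s/\nu$. Then
\[
T+sV=a(J_3^2+I),\qquad \Delta_4+s\Delta_2=4a^2J_3^2I .
\]
Adding $-\beta\,dJ_3\w dI$ to $\tilde\omega$ therefore does not change the left-hand sides of (\ref{e3}). At order $s^0$ this addition turns $\Omega^*(a,a)$ into $\Omega^*_\beta(a)$. At order $s^1$ it changes $\Lambda$ by a matrix that is traceless, because $\{J_3,\nu\}=0$. We obtain a solution of (\ref{Ld}) for $\Omega^*_\beta(a)$ with the same unbounded $V=a/\nu$. This completes the proof.
\end{proof}

\section{Conclusion}

Analytic natural bi-Hamiltonian systems on the sphere are exactly the systems (\ref{ham}), and their bivectors are listed in Theorem \ref{main}. The rotationally symmetric geodesic parts on which the classification in \cite{ts10} is based are not generic. Locally the generic geodesic bivector has four moduli and no symmetry, and its variables of separation are Abelian integrals along the cotangent fibres.

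The theorem also shows that some singularities in the known examples cannot be avoided. For instance, no analytic natural bivector on the whole sphere has $T>0$ and $K_4\equiv0$, as does the one used in \cite{ts10} for the Kowalevski top. We have not classified auxiliary bivectors with indefinite trace, or with poles, or the separable systems built from them.

\end{document}
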